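\documentclass[leqno,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}
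\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}

\begin{document}

\title[Objects orthogonal to a spherical object]{A note on objects orthogonal to a spherical object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question in \cite[Chapter 16]{HuyK3} asks whether every spherical object on a K3 surface has a non-zero orthogonal. Li and Liu showed that this holds on every smooth proper variety. In this note, we give a simpler proof. The orthogonal object is the cone of a morphism that lifts the isomorphism $U\otimes W\cong W\otimes U$ for two graded vector spaces. We also give short proofs of Ouchi's theorem that spherical twists are not standard, and of the finiteness of walls on a surface with rational polyhedral nef cone.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

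Let $X$ be a smooth proper variety and $E$ be a spherical object in $\Db(X)$. For $X$ a K3 surface, Huybrechts \cite[Chapter 16]{HuyK3} asked whether some non-zero object is orthogonal to $E$. Using wall-crossing, Bayer \cite[Appendix A]{Ouchi} found such an object whenever $E$ is stable for a stability condition in Bridgeland's distinguished component. This covers all spherical objects in Picard number one. Li and Liu then settled the question in every dimension \cite[Proposition 1.1]{LL}. The purpose of this note is to give a simpler proof of their result.

\begin{Prop}[Proposition \ref{prop:orth}]\label{prop:main}
Let $E$ be an $n$-spherical object on a smooth proper complex variety $X$ of dimension $n\geq 1$. Then some non-zero $F\in\Db(X)$ satisfies
\[
\Hom(E,F[k])=\Hom(F,E[k])=0\quad\text{for all }k\in\Z.
\]
\end{Prop}

To our knowledge, the proof in \cite{LL} is the only earlier one in this generality. It first uses semicontinuity to find two points at which $E$ has isomorphic derived fibres. Serre duality then gives a three-term complex, which is completed to a $3\times 3$ diagram of triangles. Orthogonality is checked by counting, in each degree, the dimensions of spaces of morphisms into and out of $E$.

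The idea of building $F$ from $E$ and two skyscraper sheaves is due to Li and Liu, and we keep it. The steps just listed are replaced by two observations about the functor $\V=\Hom^\bullet(E,-)$ and the twist $\T_E$.
\begin{enumerate}[(a)]
\item If $\Hom^\bullet(\T_E(M),N)=0$, then every graded linear map $\V(M)\to\V(N)$ comes from a morphism $M\to N$.
\item For any objects $A$ and $B$, the objects $A\otimes\V(B)$ and $B\otimes\V(A)$ have isomorphic images under $\V$.
\end{enumerate}
Both are immediate, and neither needs $E$ to be spherical. When $E$ is spherical, the twists of two different skyscraper sheaves $\cO_p$ and $\cO_q$ are orthogonal. So (a) lifts the isomorphism in (b) for $A=\cO_q$ and $B=\T_E(\cO_p)$, and $F$ is the cone of the lift. The spaces $\V(A)$ and $\V(B)$ are never computed or compared.

Besides Serre duality, we use only that $\T_E$ is an equivalence \cite{ST}. Remark \ref{rem:direct}.(a) shows how to do without this theorem in a few more lines.

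Proposition \ref{prop:main} also gives \cite[Theorem A.2]{LL} directly, without categorical entropy, see Corollary \ref{cor:nonstandard}. In Section \ref{sec:walls}, which is independent of the rest, we shorten the proof of the finiteness result \cite[Proposition 4.4]{LL} that underlies the counting of spherical bundles in that paper.

\begin{Prop}[Proposition \ref{prop:walls}]
On a smooth projective surface whose nef cone is rational polyhedral, a class of positive rank has finitely many numerical walls.
\end{Prop}

\textbf{Notations:} All varieties are over $\C$, and $\Db(X)$ is the bounded derived category of coherent sheaves. We write $\Hom^\bullet(A,B):=\bigoplus_i\Hom(A[-i],B)$, which is a finite-dimensional graded vector space. Linear maps of degree zero are denoted by $\Hom_{\gr}$. For a finite-dimensional graded vector space $W$, the object $A\otimes W:=\bigoplus_i A[-i]\otimes_\C W^i$ is a finite direct sum of shifts of $A$.

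\section{Objects orthogonal to a spherical object}

Let $X$ be a smooth proper variety of dimension $n\geq1$.

\begin{Def}
An object $E\in\Db(X)$ is \emph{$n$-spherical} if $E\otimes\omega_X\cong E$ and $\Hom^\bullet(E,E)\cong\C\oplus\C[-n]$. For any objects $E$ and $M$, put $\V(M):=\Hom^\bullet(E,M)$. The \emph{twist} $\T_E(M)$ is given by the distinguished triangle
\begin{equation}\label{eq:twist}
E\otimes\V(M)\xrightarrow{\ev}M\to\T_E(M)\xrightarrow{+}.
\end{equation}
\end{Def}

When $E$ is $n$-spherical, $\T_E$ is an exact autoequivalence of $\Db(X)$, see \cite[Theorem 1.2 and Proposition 2.10]{ST}. In particular, for closed points $p\neq q$,
\begin{equation}\label{eq:ST}
\T_E(\cO_p)\neq0\quad\text{and}\quad\Hom^\bullet(\T_E(\cO_q),\T_E(\cO_p))=\Hom^\bullet(\cO_q,\cO_p)=0.
\end{equation}

\begin{Lem}\label{lem:lift}
Let $E,M,N\in\Db(X)$ be any objects with $\Hom^\bullet(\T_E(M),N)=0$. Then the map
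\begin{equation}\label{eq:V}
\Hom(M,N)\to\Hom_{\gr}(\V(M),\V(N)),\qquad f\mapsto\V(f),
\end{equation}
is bijective.
\end{Lem}

\begin{proof}
Apply $\Hom(-,N)$ to \eqref{eq:twist}. By the assumption, $f\mapsto f\circ\ev$ is a bijection from $\Hom(M,N)$ to $\Hom(E\otimes\V(M),N)=\Hom_{\gr}(\V(M),\V(N))$. It sends $f$ to the linear map $x\mapsto f\circ x$, which is $\V(f)$.
\end{proof}

\begin{Ex}
Assume that $E=\cO_X$ is $n$-spherical, and let $p\neq q$ be closed points. Then $\T_E(\cO_p)=\cI_p[1]$, and both $\V(\cO_q)$ and $\V(\cI_p[n])$ are $\C$ in degree zero. By \eqref{eq:ST} and Lemma \ref{lem:lift}, some morphism $\cO_q\to\cI_p[n]$ induces an isomorphism between these spaces. Its cone is therefore orthogonal to $\cO_X$. This is the object of \cite[Example 2.2]{LL}.
\end{Ex}

In general, we make the two spaces agree by tensoring each with the other.

\begin{Prop}\label{prop:orth}
For every $n$-spherical object $E\in\Db(X)$, there is a non-zero $F\in\Db(X)$ with $\Hom^\bullet(E,F)=\Hom^\bullet(F,E)=0$.
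\end{Prop}

\begin{proof}
Serre duality gives $\Hom(F,E[k])\cong\Hom(E,F[n-k])^*$, so we only need $F\neq0$ with $\V(F)=0$.

Fix a closed point $p$ and put $B:=\T_E(\cO_p)$. As $B\neq0$, we may choose a closed point $q\neq p$ with $\Supp B\not\subset\{q\}$. If $\V(\cO_q)=0$, take $F=\cO_q$. Otherwise, put
\[
M:=\cO_q\otimes\V(B),\qquad N:=B\otimes\V(\cO_q).
\]
Then $\V(M)\cong\V(\cO_q)\otimes\V(B)\cong\V(N)$, and $\Hom^\bullet(\T_E(M),N)=0$ by \eqref{eq:ST}. By Lemma \ref{lem:lift}, there is a morphism $f\colon M\to N$ with $\V(f)$ bijective. So $F:=\Cone(f)$ satisfies $\V(F)=0$. It is non-zero because $M$ is supported in $\{q\}$ and $N$ is not.
\end{proof}

The following consequence is due to Ouchi \cite[Theorem A.2]{LL}. As in \cite[Theorem 3.1]{Ouchi}, we compare the action of $\T_E$ on $E$ with its action on $F$.

\begin{Cor}\label{cor:nonstandard}
Let $E$ be $n$-spherical with $n\geq2$, and let $\Psi\colon\Db(X)\to\Db(Y)$ be an exact equivalence with $Y$ smooth and projective. For $k\neq0$, the functor $\Psi\circ\T_E^k\circ\Psi^{-1}$ is not standard, in other words, it is not of the form $g^*(-\otimes\cL)[\ell]$ for an automorphism $g$, a line bundle $\cL$ and an integer $\ell$.
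\end{Cor}

\begin{proof}
A functor of this form lowers the top cohomological degree of every non-zero object by exactly $\ell$. Take $F$ as in Proposition \ref{prop:orth}. By \eqref{eq:twist}, we have $\T_E(F)\cong F$ and $\T_E(E)\cong E[1-n]$. So $\Psi(F)$ forces $\ell=0$, while $\Psi(E)$ forces $\ell=k(1-n)\neq0$.
\end{proof}

\begin{Rem}\label{rem:direct}
We add two comments on the proof of Proposition \ref{prop:orth}.
\begin{enumerate}[(a)]
\item The theorem of Seidel and Thomas was used only to see that $B\neq0$ and that \eqref{eq:V} is bijective for our $M$ and $N$. Here is a direct check of both facts. By additivity and shifting, we may replace $N$ by $A:=B[-1]$, and $M$ by an arbitrary shift $Q$ of $\cO_q$. Put $W:=\V(\cO_p)$ and consider the triangle
\[
A\xrightarrow{u}E\otimes W\xrightarrow{\ev}\cO_p\xrightarrow{+}.
\]
Write $\V(E\otimes W)=W\oplus\epsilon W$, where $\epsilon$ spans $\Hom(E[-n],E)$, and let $\pi$ be the projection to $\epsilon W$. As $\V(\ev)$ is the identity on the first summand, $\pi\circ\V(u)\colon\V(A)\to\epsilon W$ is bijective. Hence $B\neq0$ if $W\neq0$, while $B=\cO_p$ if $W=0$.

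As $\Hom^\bullet(Q,\cO_p)=0$, composition with $u$ identifies $\Hom(Q,A)$ with $\Hom(Q,E\otimes W)$. Under these two identifications, \eqref{eq:V} becomes $g\mapsto\pi\circ\V(g)$. This is a direct sum of copies of the maps
\[
\Hom(Q,E[-i])\to\Hom(E[-i-n],Q)^*
\]
given by composition into $\Hom(E[-i-n],E[-i])=\C$. They are bijective by Serre duality.

\item If one does arrange that $\V(\cO_p)\cong\V(\cO_q)$, then $\V(B[n-1])\cong\V(\cO_q)$ by (a), and Lemma \ref{lem:lift} applies to $\cO_q$ and $B[n-1]$ themselves. Up to a shift, the object constructed in \cite[Proposition 2.3]{LL} is the cone of a morphism obtained in this way.
\end{enumerate}
\end{Rem}

\section{Finiteness of walls}\label{sec:walls}

Let $S$ be a smooth projective surface, and take $\NS(S)$ modulo torsion. For a class $v=(r,\ell,s)$ with $r\in\Z$ and $\ell\in\NS(S)$, written as a Chern character, put $\Delta(v):=\ell^2-2rs$.

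\begin{Def}[{cf. \cite[Definition 4.2]{LL}}]
A \emph{numerical wall} of $v$ is a hyperplane $\delta^\perp\subset\NS(S)_\R$ that meets $\Amp(S)$, where $\delta=r_2\ell_1-r_1\ell_2$ for a decomposition $v=v_1+v_2$ into classes $v_i=(r_i,\ell_i,s_i)$ with $r_i>0$ and $\Delta(v_i)\geq0$.
\end{Def}

The lattice statement behind the next result was proved by Markman and Yoshioka \cite[Proposition 3.4]{MY}, and by a different method in \cite[Lemma 4.5]{LL}. We follow \cite{MY} in passing to two generators of the cone. One determinant then replaces their separate treatment of the isotropic and non-isotropic cases.

\begin{Prop}\label{prop:walls}
If $\Nef(S)$ is rational polyhedral, then every class $v=(r,\ell,s)$ with $r>0$ has finitely many numerical walls.
\end{Prop}

\begin{proof}
Let $\delta^\perp$ be a numerical wall. The identity
\[
r_1r_2\Delta(v)=rr_2\Delta(v_1)+rr_1\Delta(v_2)-\delta^2
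\]
gives $-\delta^2\leq K:=r^2|\Delta(v)|$.

Fix integral generators $D_1,\dots,D_m$ of $\Nef(S)$. As $\delta^\perp$ meets the interior of this cone, there are $i,j$ such that the integers $a:=\delta.D_i$ and $b:=-\delta.D_j$ are positive. The nef classes $D_i$ and $D_j$ are then not proportional, so $c:=D_i.D_j>0$ by the Hodge Index Theorem. The class $L:=bD_i+aD_j$ satisfies $\delta.L=0$ and $L^2\geq2abc>0$. Hence $L^\perp$ is negative definite and $\delta^2<0$.

The classes $D_i,D_j,\delta$ are either linearly dependent or span a space of signature $(1,2)$. So their Gram determinant, which equals $-\delta^2(c^2-D_i^2D_j^2)-L^2$, is non-negative. It follows that
\[
2abc\leq L^2\leq Kc^2.
\]
This leaves finitely many choices for $(i,j,a,b)$, hence for $L$. For each $L$, the negative definite lattice $L^\perp\cap\NS(S)$ contains finitely many $\delta$ with $-\delta^2\leq K$.
\end{proof}

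\end{document}
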